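\documentclass[twoside,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\MTT}{\mathsf{MTT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\den}{\operatorname{den}}

\title[The Tree Theorems for Pairs]{Conservation Strength of The Tree Theorems for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

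\begin{document}

\begin{abstract}
Let $\TT^2$ be the tree theorem for pairs, $\MTT^2$ Milliken's tree theorem for strong subtrees of height two, and $\CSL^1$ the Carlson--Simpson lemma for one-variable words, each with arbitrarily many colors.
It is proved that $\WKL+\MTT^2+\CSL^1$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_3$.
Thus the first-order part of each of the three principles is exactly $B\Sigma_3$.
It follows that for every $n$, the tree theorem and Ramsey's theorem for $n$-tuples have the same $\Pi^1_1$-consequences.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Let $\RCA$ be the usual base system of reverse mathematics, and let $\WKL$ be its extension by weak K\"onig's lemma (see Simpson \cite{Sim}).
The \emph{first-order part} of a principle is the set of first-order sentences that it proves over $\RCA$.
It is measured against the induction and bounding schemes $I\Sigma_n$ and $B\Sigma_n$.
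For Ramsey's theorem $\RT^n$, on $n$-tuples and arbitrarily many colors, the first-order part is known for every $n$.
Hirst \cite{Hirst} showed that $\RT^1$ is equivalent to $B\Sigma^0_2$ and that $\RT^2$ implies $B\Sigma^0_3$.
Improving a theorem of Cholak, Jockusch and Slaman \cite{CJS}, Slaman and Yokoyama \cite{SY} showed that $\RT^2$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_3$.
For $n\ge 3$, $\RT^n$ is equivalent to arithmetical comprehension ($\ACA$).

Let $\TT^n$ be the tree theorem of Chubb, Hirst and McNicholl \cite{CHM}: whenever the $n$-element chains of $2^{<\N}$ are finitely colored, some subset order-isomorphic to $2^{<\N}$ is homogeneous.
A recurring problem has been whether passing from sets to trees creates new first-order consequences.
Corduan, Groszek and Mileti \cite{CGM} found that $\RT^1$ does not imply $\TT^1$.
Chong, Li, Wang and Yang \cite{CLWY} showed that $\TT^1$ does not imply $I\Sigma_2$, and Chong, Wang and Yang \cite{CWY} that $\WKL+\RT^2_2+\TT^1$ is $\Pi^0_3$-conservative over $\RCA$. (A subscript gives the number of colors.)
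Recently Patey \cite{Pat26} proved that $\TT^1$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_2$. As reported in \cite{Pat26}, Hwang has proved the same for $\RT^2_2$.
Since $\TT^n$ is equivalent to $\ACA$ for $n\ge3$ \cite{CHM}, the remaining exponent is $n=2$.

For pairs the two theorems differ even in $\omega$-models: $\WKL+\RT^2_2$ does not imply $\TT^2_2$ (Patey \cite{Pat16}), although $\TT^2$ does not imply $\ACA$ (Dzhafarov and Patey \cite{DP}).
Above $\TT^2$ lie the cases for pairs of two central theorems of structural Ramsey theory.
These are Milliken's theorem \cite{Mil} for subtrees of height two ($\MTT^2$) and the Carlson--Simpson lemma \cite{CS} for one-variable words ($\CSL^1$).
Their computational content is studied in \cite{ACDMP} and \cite{LP}.
Le Hou\'erou and Patey \cite{LHP} proved that $\CSL^1_2$, and hence $\TT^2_2$, is $\forall\Pi^0_4$-conservative over $\RCA+B\Sigma^0_2$, and noted that this fails for arbitrarily many colors.
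To our knowledge, no conservation theorem over a fragment of Peano arithmetic was available for $\TT^2$, $\MTT^2$ or $\CSL^1$.

In this paper we determine the first-order parts of all three.
Theorem \ref{thm:conservation} states that $\WKL+\MTT^2+\CSL^1$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_3$, and likewise over every higher bounding or induction scheme.
By Hirst's theorem the bound $B\Sigma^0_3$ is exact (Corollary \ref{cor:first-order}).
Hence $\TT^n$ and $\RT^n$ prove the same $\Pi^1_1$-sentences for every $n$ (Corollary \ref{cor:all-n}).
The first-order parts of the two-color versions are not determined here.

The difficulty with trees is that a finite homogeneous tree has to be continued in the same color above all of its leaves.
For sets, the color is chosen by the pigeonhole principle relative to the jump, which $B\Sigma^0_3$ provides.
By \cite{CGM}, bounding does not provide the corresponding principle for trees.
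We avoid this choice by working with finite hierarchies of intervals, called \emph{nests}.
In Section \ref{s:nests} we prove a Ramsey theorem for nests whose branches are themselves nests (Theorem \ref{thm:key}).
In Section \ref{s:conservation} we show that if a computable property holds of one sufficiently sparse finite set, then it holds of all branches of some nest (Lemma \ref{lem:reflection}).
Two applications of this lemma turn Theorem \ref{thm:key} into control of the first two jumps of a solution.

Several ingredients come from earlier work.
Nests are modelled on the $\alpha$-large sets of Ketonen and Solovay \cite{KS} and the groupings of Patey and Yokoyama \cite{PY}.
Stabilizing a coloring one block at a time is the method of Shelah \cite{She}, and related thinning arguments appear in \cite{KoYo, CWY, LHP}.
Lemma \ref{lem:exchange} is the original argument of Halpern and L\"auchli \cite{HL}, arranged to display its bounds.
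The certificates in Lemma \ref{lem:reflection} resemble bushy trees (see \cite{KM}).
Preserving bounding by applying weak K\"onig's lemma above a jump follows \cite{Bel, FKWY, Pat26}.

The rest of this section fixes notation.
A \emph{tree} is a nonempty subset of $\N^{<\N}$ that is closed under initial segments and has finite levels. It is given together with the function listing its levels, and it has no maximal nodes unless it is said to be finite.
A \emph{forest} $T$ is a disjoint union of finitely many trees, and $T(n)$ is its set of nodes of length $n$.
We set $t\uh n=t$ when $|t|\le n$.
A \emph{strong subtree} of $T$ with \emph{levels} $\ell_0<\ell_1<\cdots$ is a set $S\subseteq\bigcup_iT(\ell_i)$ which has exactly one node of length $\ell_0$ in each tree of $T$, and such that whenever $\ell_{i+1}$ is defined,
\begin{itemize}
\item each node of $S\cap T(\ell_{i+1})$ extends a node of $S\cap T(\ell_i)$;
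\item each immediate successor in $T$ of a node of $S\cap T(\ell_i)$ has exactly one extension in $S\cap T(\ell_{i+1})$.
\end{itemize}
Its \emph{height} is its number of levels.
The principle $\MTT^2$ says that for every forest and every finite coloring of its strong subtrees of height two, there is a strong subtree of infinite height inside which the coloring is constant.

Let $A$ be a nonempty finite alphabet.
A \emph{one-variable word} is a finite word over $A\cup\{\star\}$ in which $\star$ occurs.
An \emph{$m$-variable word}, for $m\le\omega$, is a word $H$ over $A\cup\{x_i:i<m\}$ in which all the $x_i$ occur, with first occurrences in increasing order.
The positions of these first occurrences are the \emph{levels} of $H$.
For a one-variable word $u$ with $|u|<m$, obtain $H[u]$ by cutting $H$ before the first $x_{|u|}$ and replacing each $x_i$ by $u(i)$.
The principle $\CSL^1$ says that for every $A$ and every finite coloring of the one-variable words, there is an $\omega$-variable word $H$ such that all $H[u]$ have the same color.

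For a first-order structure $M$, a set $Z\subseteq M$ and a scheme $\Gamma$, we write $(M,Z)\models\Gamma$ if $I\Delta_0+\exp+\Gamma$ holds with the parameter $Z$.
Sets that are $\Delta_1(Z)$-definable in $M$ are called \emph{$Z$-computable}, and $Z'=\{i:\Phi^Z_i(i)\text{ halts}\}$.
A computation of at most $e$ steps consults its oracles only below $e$.
The first fact below is standard (see \cite{HP}).

\begin{fact}\label{fac:jump}
If $(M,Z)\models I\Sigma_2$, then $(M,Z')\models I\Sigma_1$.
If $n\ge1$ and $(M,Z)\models B\Sigma_{n+2}$ (respectively $I\Sigma_{n+2}$), then $(M,Z'')\models B\Sigma_n$ (respectively $I\Sigma_n$).
\end{fact}

The second is due to Simpson and Smith \cite{SS} for $B\Sigma_1$, to Harrington for $I\Sigma_1$ (see \cite{Sim}), and to H\'ajek \cite{Haj} in the other cases.

\begin{fact}\label{fac:wkl}
Let $\Gamma$ be $B\Sigma_n$ or $I\Sigma_n$, where $n\ge1$.
If $(M,Z)\models\Gamma$ is countable, then every $Z$-computable binary tree with nodes of all lengths in $M$, possibly with maximal nodes, has a path $P\subseteq M$ such that $(M,Z\oplus P)\models\Gamma$.
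\end{fact}

\section{Nests and a key combinatorial theorem}\label{s:nests}

The aim of this section is Theorem \ref{thm:key}.
We argue in $\RCA+I\Sigma^0_2$ and fix an instance $c$ of $\MTT^2$ or $\CSL^1$ with $k$ colors.
The following terminology covers both cases.

\begin{definition}\label{def:configuration}
A \emph{configuration} is an object $X$ colored by $c$. It has two \emph{levels} $\ell(X)<\ell'(X)$, and for each $a\le\ell'(X)$ a \emph{trace} $X\uh a$ in a finite set $\Omega_a$.
\begin{enumerate}
\item[(i)] For a forest $T$, the levels of $X$ are its levels as a strong subtree, $X\uh a=\{t\uh a:t\in X\}$, and $\Omega_a$ is the power set of $\bigcup_{n\le a}T(n)$.
A \emph{structure of length $e$} is a strong subtree $H$ with all levels below $e$, or the empty set. We identify it with the sequence $(H\cap T(n):n<e)$.
Its configurations are those contained in it.
\item[(ii)] For words, $\ell(X)$ is the position of the first $\star$, $\ell'(X)=|X|$, the trace is the initial segment of length $a$, and $\Omega_a=(A\cup\{\star\})^a$.
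A \emph{structure of length $e$} is an $m$-variable word $H$ of length $e$, for some $m\ge0$.
Its configurations are the words $H[u]$.
\end{enumerate}
A \emph{partial solution} is a structure on whose configurations $c$ is constant.
\end{definition}

Partial solutions are closed under initial segments, and their $n$-th entries are bounded by a function of $n$.

A \emph{stack} is a finite sequence of nonempty finite sets $N_1<\cdots<N_m$, where $N<N'$ means $\max N<\min N'$.
A set is \emph{$\lambda$-sparse} if $y\ge\lambda(x)$ for all consecutive elements $x<y$.

\begin{definition}\label{def:nest}
A \emph{nest} is a finite set of numbers, called \emph{nodes}, with a tree structure generated as follows.
A singleton $\{v\}$ is a nest, in which $v$ is both the root and a \emph{leaf}.
If $m\ge1$ and $\{v\}<N_1<\cdots<N_m$, where the $N_j$ are nests, then $\{v\}\cup\bigcup_jN_j$ is a nest.
Its root $v$ is \emph{internal}, and the \emph{children} of $v$ are the roots of the $N_j$.
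\begin{enumerate}
\item[(i)] In a \emph{$w$-nest}, each internal node $v$ has exactly $w(v)$ children. In a \emph{wide} nest, it has at least $v+3$ children.
\item[(ii)] A \emph{branch} consists of a leaf and its ancestors. A \emph{subnest} is a nonempty union of branches.
\item[(iii)] An \emph{end} for a nest $N$ is a number $e>\max N$. We call $(N,e)$ $\lambda$-sparse if $N\cup\{e\}$ is.
For $v\in N$, let $v^+$ be the least element of $N\cup\{e\}$ greater than $v$ and all descendants of $v$.
\end{enumerate}
\end{definition}

A \emph{marked} set or nest is one with a distinguished subset. Branches inherit the marks of a nest.
A marked set $\sigma$ \emph{codes a $W$-nest} if $\sigma-\{\max\sigma\}$ is the set of nodes of a $W$-nest whose leaves are exactly its marked nodes.
This nest is unique, since it can be read from left to right. We denote it by $N_\sigma$ and regard $\max\sigma$ as its end.

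We can now state the combinatorial theorem.

\begin{theorem}\label{thm:key}
There are positive functions $W$, $w$ and $\lambda$, with $\lambda(x)>x$, such that the following holds.
Let $(G,e)$ be a $\lambda$-sparse marked $w$-nest, every branch of which codes a $W$-nest.
Then there are a subnest $G^*$ of $G$, a set $C$ of internal nodes of $G^*$, and a partial solution $H$ of length $e$ such that
\begin{enumerate}
\item[(i)] each $v\in C$ has at least $v+3$ children in $G^*$;
\item[(ii)] $H$ has a level in $[v,v^+)$ for each leaf $v$ of $G^*$, where $v^+$ is computed in $(G,e)$;
\item[(iii)] for each branch $\beta$ of $G^*$, the nest $N_\beta$ has a wide subnest with all its leaves in $C$.
\end{enumerate}
\end{theorem}

The functions do not depend on the depth of $G$. This is essential in Section \ref{s:conservation}.

For words, the proof uses the Hales--Jewett theorem: given a finite alphabet and a number of colors, every coloring of the words of a sufficiently large length has a monochromatic combinatorial line.
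By Shelah \cite{She} this holds in $\RCA$, with primitive recursive bounds.
For forests we need a finite Halpern--L\"auchli theorem. As the branching may be unbounded, we first verify it in our base theory.

Fix a nondecreasing function $s\ge2$, and define by iteration
\[
F_0(n)=n+1,\qquad F_{i+1}(n)=F_i^{s(n)}(n).
\]
By $\Pi^0_2$-induction every $F_i$ is total. This is the only use of $I\Sigma^0_2$ in this section.
Each $F_i$ is increasing, and $n<F_i(n)\le F_{i+1}(n)$.

Let $S_1,\dots,S_d$ be finite trees, each having at most $s(n)$ nodes of length $n$ and all maximal nodes of length $h$.
A set $D\subseteq S_j(h)$ is \emph{$n$-dense} if $n\le h$ and every node of $S_j(n)$ has an extension in $D$.
For nonempty $D$, let $\den D$ be the largest such $n$.
A \emph{matrix} is a product of subsets of the $S_j(h)$, and it is $n$-dense if all its factors are.
A \emph{system} is a finite partial order $P$ with a function $\rk:P\to\N$ and sets $Q_p\subseteq\prod_jS_j(h)$, such that $q\le p$ implies $Q_p\subseteq Q_q$.
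Consider two properties of a system.
\begin{itemize}
\item $\mathrm E(f,n_0)$: whenever $n\ge n_0$, $U$ is an $f(n)$-dense matrix, $\rk p\ge f(n)$ and $\pi\in\prod_jS_j(n)$, there is a $q\le p$ with $\rk q\ge n$ such that $Q_q$ contains a point of $U$ above $\pi$.
\item $\mathrm A(f,n_0)$: whenever $n\ge n_0$, $U$ is an $f(n)$-dense matrix and $\rk p\ge f(n)$, there is a $q\le p$ with $\rk q\ge n$ such that $Q_q$ contains an $n$-dense matrix $V\subseteq U$.
\end{itemize}

\begin{lemma}\label{lem:exchange}
For every system on $d$ trees, $\mathrm E(F_i,n_0)$ implies $\mathrm A(F_{i+2^d-1},n_0)$.
\end{lemma}

\begin{proof}
We use $\Pi^0_1$-induction on $d$.
For $d=0$ the product is a single point and the two properties coincide.
Consider a system on $S_1,\dots,S_d,S$ satisfying $\mathrm E(F_i,n_0)$.
Put $g=F_{i+2^d-1}$ and $g^*=F_{i+2^d}$.

Fix $n\ge n_0$, a node $t\in S(n)$ and a nonempty $D\subseteq S(h)$.
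Define a system on the first $d$ trees, with the same order $P$, by giving $p$ the rank $\min\{\rk p,\den D\}$ and the set
\[
Q'_p=\{x:(x,y)\in Q_p\text{ for some }y\in D\text{ extending }t\}.
\]
It satisfies $\mathrm E(F_i,n)$: at a level $n'\ge n$, extend $t$ to that level and apply the hypothesis to $U\times D$.
By the induction hypothesis it satisfies $\mathrm A(g,n)$.

Now suppose that $U\times D$ is $g^*(n)$-dense and $\rk p\ge g^*(n)$.
Apply the preceding paragraph in turn to the at most $s(n)$ nodes $t\in S(n)$.
Each time we shrink $U$ and lower $p$, keeping the density and the rank at least $g^{s(n)-1}(n)$, then at least $g^{s(n)-2}(n)$, and so on.
We obtain an $n$-dense $V\subseteq U$ and a $q\le p$ of rank at least $n$ such that
\begin{equation}\label{eq:sections}
\{y\in D:(x,y)\in Q_q\}\text{ is $n$-dense for every }x\in V.
\end{equation}

Finally, order the pairs $(p,D)$, with $D\subseteq S(h)$ nonempty, by $\le$ and $\subseteq$.
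Give $(p,D)$ the rank $\min\{\rk p,\den D\}$ and the set $\{x:\{x\}\times D\subseteq Q_p\}$.
This is a system on the first $d$ trees, and by \eqref{eq:sections} it satisfies $\mathrm E(g^*,n_0)$.
Hence it satisfies $\mathrm A(F_{i+2^{d+1}-1},n_0)$, which is the required property of the original system.
\end{proof}

\begin{lemma}\label{lem:HL}
Suppose that $d\ge1$, $h\ge F_{K2^d}(a)$, $\pi\in\prod_jS_j(a)$, and the points of $\prod_jS_j(h)$ above $\pi$ are colored with $K$ colors.
Then there are $m\in[a,h)$, a tuple $\rho\in\prod_jS_j(m)$ above $\pi$, and a monochromatic matrix $\prod_jD_j$ such that $D_j$ consists of one extension of each immediate successor of $\rho_j$.
\end{lemma}

\begin{proof}
Density \emph{above $\rho$} means density in the trees of nodes comparable with the $\rho_j$.
Let $i$ be least such that, for some $m\ge a$ and some $\rho$ at level $m$ above $\pi$, there is a matrix $U$ which is $F_{i2^d}(m)$-dense above $\rho$ and has only colors $\le i$.
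Such an $i<K$ exists.
It suffices to find a monochromatic matrix that is $(m+1)$-dense above $\rho$. If $i=0$, take $U$.

If $i>0$, consider above $\rho$ the system with a single element, of rank $h$, whose set consists of the points of color $\ge i$.
By the minimality of $i$ it satisfies $\mathrm E(F_{(i-1)2^d},m)$.
So it satisfies $\mathrm A(g,m)$ for $g=F_{i2^d-1}$.
Since $F_{i2^d}(m)\ge g(g(m))\ge g(m+1)$, the matrix $U$ has an $(m+1)$-dense submatrix of color $i$.
\end{proof}

We return to the instance $c$. Partial solutions will be assembled from the following pieces.

\begin{definition}\label{def:block}
A \emph{block} on $[a,b)$ has a \emph{level} $m\in[a,b)$ and is given as follows.
\begin{enumerate}
\item[(i)] For a forest, it assigns to each $t\in T(a)$ an extension $\rho(t)\in T(m)$ and a set $D(t)\subseteq T(b)$ consisting of one extension of each immediate successor of $\rho(t)$.
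A node \emph{follows} the block if it is comparable with a member of $\bigcup_tD(t)$. A configuration follows the block if all its nodes do.
\item[(ii)] For words, it is a function $B:[a,b)\to A\sqcup[0,a)\sqcup\{x\}$ which first takes the value $x$ at $m$.
A configuration $X$ \emph{follows} $B$ if for all $n\in[a,b)$ with $n<|X|$,
\[
X(n)=\begin{cases}B(n)&\text{if }B(n)\in A,\\ X(B(n))&\text{if }B(n)\in[0,a),\\ X(m)&\text{if }B(n)=x.\end{cases}
\]
\end{enumerate}
\end{definition}

The next lemma contains everything else that we use about forests and words.

\begin{lemma}\label{lem:blocks}\
\begin{enumerate}
\item[(i)] There is a function $\Lambda(a,K)>a$ such that for every $b\ge\Lambda(a,K)$ and $\theta:\Omega_b\to K$, some block on $[a,b)$ has the following property.
Among the configurations $X$ that follow it and have $\ell(X)\notin[a,b)$ and $\ell'(X)\ge b$, the value $\theta(X\uh b)$ depends only on $X\uh a$.
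\item[(ii)] Consider the configurations that follow a given block on $[a,b)$ of level $m$.
Among those with $\ell(X)=m$ and $\ell'(X)\ge b$, the trace $X\uh a$ determines $X\uh b$.
Among those with $\ell(X)<a$ and $\ell'(X)=m$, it determines $X$.
\item[(iii)] Suppose that $[a,e)$ is partitioned into intervals carrying blocks, and $L$ is a nonempty set of levels of these blocks.
Then there is a structure of length $e$ with level set $L$ whose configurations follow all the blocks and have the same trace at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For a forest, let $p$ range over the maps sending each $t\in T(a)$ to an extension in $T(b)$.
For $\tau\in\Omega_a$, obtain $p[\tau]\in\Omega_b$ by replacing each $t\in\tau\cap T(a)$ by $p(t)$.
Color $p$ by the function $\tau\mapsto\theta(p[\tau])$. There are $K^{|\Omega_a|}$ colors, a number independent of $b$.
Apply Lemma \ref{lem:HL} with $s(n)=2+|T(n)|$ and $h=b$, taking for each $t\in T(a)$ the tree of nodes of length at most $b$ comparable with $t$.
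This gives a bound $\Lambda(a,K)$, and a block such that all $p\in\prod_tD(t)$ have the same color.
A configuration $X$ as in (i) does not split in $[a,b)$. Hence $X\uh b=p[X\uh a]$ for one of these $p$, and the claim follows.

For words, let $p$ range over the maps from $[a,b)$ to the alphabet $A\sqcup[0,a)$.
Let $p[\tau]$ be $\tau$ followed by $p$, with each symbol $i\in[0,a)$ replaced by $\tau(i)$.
Color $p$ as before. The Hales--Jewett theorem gives a monochromatic line, which is a block $B$, say of level $m$.
Let $X$ be as in (i). Either $X(m)\in A$, or else $\ell(X)<a$ and $X(m)=\star=X(\ell(X))$.
So $X\uh b=p[X\uh a]$, where $p$ results from $B$ by substituting for $x$ the symbol $X(m)$ or $\ell(X)$ respectively.

(ii). For a forest, in the first case $X\uh b$ is the union of the sets $\{\rho(t)\}\cup D(t)$ for $t\in X\uh a$.
In the second case $X$ arises from $X\uh a$ by replacing each node $t$ of length $a$ by $\rho(t)$.
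For words, $X(m)=\star$ in the first case, and $X$ ends before $m$ in the second.

(iii). For a forest, call a node \emph{allowed} if it follows all the blocks.
Nodes of length at most $a$ are allowed, and an allowed node of length less than $e$ has an allowed immediate successor.
If its length is the level of a block, then all its immediate successors are allowed.
Taking leftmost allowed extensions, we obtain a strong subtree of allowed nodes with level set $L$.
Its roots have length at least $a$, so they determine the trace at $a$ of each of its configurations.

For words, fix a letter $\alpha\in A$ and put $H(n)=\alpha$ for $n<a$.
Suppose that $n$ lies in the interval of a block $B$ of level $m$.
Put $H(n)=B(n)$ if $B(n)$ is a letter, and $H(n)=H(B(n))$ if it is a position.
If $B(n)=x$, put $H(n)=x_i$ when $m\in L$ and $i=|L\cap[0,m)|$, and put $H(n)=\alpha$ when $m\notin L$.
Then $H$ is as required.
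\end{proof}

We now define the functions of Theorem \ref{thm:key}. Let
\[
\kappa(a)=k^{|\Omega_a|},\qquad W(a)=(a+3)\kappa(a),\qquad \nu(a)=1+\sum_{x\le a}W(x).
\]
Start with $r(0)=0$. Given $r(a)$, use the finite Ramsey theorem to choose $w(a)$ such that every coloring of the pairs from a set of size $w(a)$ with $\kappa(a)^{r(a)+\nu(a)+2}$ colors has a homogeneous set of size $a+4$. Then put
\[
r(a+1)=2^{w(a)}\bigl(r(a)+\nu(a)+1\bigr),\qquad \lambda(a)=\Lambda\bigl(a,k^{r(a+1)}\bigr).
\]

Fix $(G,e)$ as in the theorem.
Working from right to left, we shall choose a block on $[a,b)$ for all consecutive elements $a<b$ of $G\cup\{e\}$. We call it the block \emph{at} $a$.

\begin{definition}\label{def:determined}
A \emph{family} is a set of pairs $(\ell,\ell')$ with $\ell<\ell'<e$.
Let $a\in G\cup\{e\}$, and suppose that the blocks in $[a,e)$ have been chosen.
A family $E$ is \emph{determined at $a$}, with \emph{type} $\theta:\Omega_a\to k$, if all its pairs have $\ell'\ge a$, and
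\[
c(X)=\theta(X\uh a)
\]
for every configuration $X$ that follows these blocks and has $(\ell(X),\ell'(X))\in E$.
\end{definition}

There are $\kappa(a)$ types at $a$.
A subfamily of a family of type $\theta$ has type $\theta$, and so does a union of families of type $\theta$.
For a set $L$, write $E|L$ for the family of pairs in $E$ whose first entry lies in $L$, and $E\setminus L$ for the family of the remaining pairs.

\begin{lemma}\label{lem:step}
Let $a<b$ be consecutive in $G\cup\{e\}$, and let at most $r(a+1)$ families $E_i$ be determined at $b$.
Then there is a block at $a$, of some level $m$, for which the families
\[
E_i\setminus[a,b),\qquad E_i|\{m\},\qquad [0,a)\times\{m\}
\]
are all determined at $a$.
\end{lemma}

\begin{proof}
Combine the types of the $E_i$ into a single function from $\Omega_b$ to $k^{r(a+1)}$.
As $b\ge\lambda(a)$, Lemma \ref{lem:blocks}(i) gives a block for which each $E_i\setminus[a,b)$ is determined at $a$.
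The other families are determined by Lemma \ref{lem:blocks}(ii).
\end{proof}

Next we describe how the coded nests lie along $G$.
Let $n(v)=1$ for the root of $G$. For a child $u$ of $v$, let
\[
n(u)=\begin{cases}n(v)-1&\text{if $v$ is marked},\\ n(v)-1+W(v)&\text{otherwise}.\end{cases}
\]
Thus $n(u)\le\nu(v)$.
If $\beta$ is a branch through $v$, then the nodes of $N_\beta$ from $v$ onwards form a stack of $n(v)$ many $W$-nests
\[
N_{\beta,v,1}<\cdots<N_{\beta,v,n(v)}.
\]
Indeed, if $v$ is internal in $G$ then it is the root of the first of these nests, and passing to the next node of $\beta$ removes this root.
If $v$ is a leaf of $G$, then the stack is empty and $n(v)=0$.

For a nest $G'$ whose leaves are leaves of $G$, let $L(G')$ be the set of levels of the blocks at its leaves.
For a set $C$ of its internal nodes, let $[C]$ be the family of pairs from $L(G')$ whose corresponding leaves have their last common ancestor in $C$.

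The induction below keeps one set $C$ for each nest in the stack. When several nests are joined under a common root, some sets of equal type are merged and the others are discarded.
In this way the number of families to be stabilized at $v$ stays bounded in terms of $v$.

\begin{lemma}\label{lem:induction}
Let $v\in G$. Suppose that the blocks in $[v^+,e)$ have been chosen and that at most $r(v)$ families $E_i$ are determined at $v^+$.
Then one can choose the blocks in $[v,v^+)$, a wide subnest $G_v$ of the nest formed by $v$ and its descendants, and sets $C_{v,1},\dots,C_{v,n(v)}$ of internal nodes of $G_v$, so that the following families are determined at $v$, where $L_v=L(G_v)$:
\begin{enumerate}
\item[(a)] each $E_i\setminus[v,v^+)$;
\item[(b)] each $E_i|L_v$;
\item[(c)] $[0,v)\times L_v$;
\item[(d)] each $[C_{v,j}]$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(e)] if a branch $\beta$ of $G$ ends in a leaf of $G_v$, then each $N_{\beta,v,j}$ has a wide subnest with all its leaves in $C_{v,j}$.
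\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of descendants of $v$. All quantifiers in the statement range over finite sets computed from $G$, $e$ and the instance.
If $v$ is a leaf, then $n(v)=0$ and Lemma \ref{lem:step} applies.

Let $v$ be internal, with children $u_1<\cdots<u_{w(v)}$, and let $n'$ be the common value of $n(u_j)$.
Note that $u_j^+=u_{j+1}$ for $j<w(v)$, and $u_{w(v)}^+=v^+$.
Starting with the list of the $E_i$, apply the induction hypothesis to the children from right to left.
After each application, replace the current list by all the families obtained from it under (a)--(d).
A list of length $q$ becomes one of length $2q+1+n'$. Hence no list is longer than
\[
2^{w(v)}(r(v)+1+n')\le r(v+1)\le r(u_1),
\]
and all the applications are legitimate.
Then apply Lemma \ref{lem:step} on $[v,u_1)$ to the final list.

Clause (a) holds for $v$ by repeated use of (a) and by Lemma \ref{lem:step}.
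Furthermore, for all children $u$ and $u'>u$, the families
\begin{equation}\label{eq:four}
E_i|L_u,\qquad [0,v)\times L_u,\qquad [C_{u,j}],\qquad L_u\times L_{u'}
\end{equation}
are determined at $v$.
To see this, first observe that each of them is contained in a member of the list just after $u$ is treated.
The first is carried past the later children by (a), and past $u$ by (b).
The second and third are supplied by (c) and (d) at $u$.
The fourth is supplied by (c) at $u'$, carried past the children between $u$ and $u'$ by (a), and past $u$ by (b).
None of these families has a first entry in $[v,u)$. So (a) and Lemma \ref{lem:step} carry them down to $v$.

Choose a type at $v$ for each of these families, and color the pair $u<u'$ by the types of the families in \eqref{eq:four}.
This uses at most $\kappa(v)^{r(v)+\nu(v)+2}$ colors.
Take a homogeneous set of $v+4$ children, and remove its last element to obtain $U$. Let
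\[
G_v=\{v\}\cup\bigcup_{u\in U}G_u,\qquad C'_j=\bigcup_{u\in U}C_{u,j}\quad(1\le j\le n').
\]
Then $G_v$ is wide.
Taking unions of families of equal type gives (b) and (c).
It also shows that each $[C'_j]$ is determined at $v$, and so is
\[
[\{v\}]=\bigcup\{L_u\times L_{u'}:u<u'\text{ in }U\}.
\]

It remains to arrange (d) and (e). Let $\beta$ end in a leaf of $G_v$, and let $u\in U$ be the child of $v$ on $\beta$.

If $v$ is marked, the stack at $v$ consists of $\{v\}$ followed by the stack at $u$.
Put $C_{v,1}=\{v\}$ and $C_{v,j+1}=C'_j$.

If $v$ is not marked, then $N_{\beta,v,1}$ consists of the root $v$ and the first $W(v)$ nests of the stack at $u$.
Since $W(v)=(v+3)\kappa(v)$, there is a set $J\subseteq\{1,\dots,W(v)\}$ of size $v+3$ such that the families $[C'_j]$, $j\in J$, have a common type at $v$. Put
\[
C_{v,1}=\bigcup_{j\in J}C'_j,\qquad C_{v,j+1}=C'_{W(v)+j}\quad(1\le j<n(v)).
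\]
By (e) at $u$, each $N_{\beta,u,j}$ with $j\in J$ has a wide subnest with leaves in $C'_j$.
Together with $v$, these form a wide subnest of $N_{\beta,v,1}$.

In both cases the sets $C_{v,j}$ do not depend on $\beta$, and (d) and (e) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Apply Lemma \ref{lem:induction} to the root $a$ of $G$ and the empty list.
Obtain $G^*$ from $G_a$ by going down from the root, keeping all children at nodes of $C_{a,1}$ and only the first child at the other internal nodes.
Let $C=C_{a,1}\cap G^*$. Then (i) holds, and (iii) follows from (e).

The last common ancestor of any two leaves of $G^*$ lies in $C$.
Hence all pairs from $L(G^*)$ belong to $[C_{a,1}]$, which is determined at $a$.
Let $H$ be given by Lemma \ref{lem:blocks}(iii) for $L=L(G^*)$.
Its configurations have their levels in $L$, follow all the blocks and have the same trace at $a$. So they have the same color.
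Thus $H$ is a partial solution, and it satisfies (ii).
\end{proof}

\section{$\Pi^1_1$-Conservation}\label{s:conservation}

We now deduce the main result.

\begin{theorem}\label{thm:conservation}
$\WKL+\MTT^2+\CSL^1$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_3$.
More generally, if $\Gamma$ is $B\Sigma^0_n$ or $I\Sigma^0_n$ with $n\ge3$, then $\WKL+\MTT^2+\CSL^1+\Gamma$ is $\Pi^1_1$-conservative over $\RCA+\Gamma$.
\end{theorem}

Finite objects below are finite in the sense of the model $M$ under discussion.
The link between nests and the jump is the following lemma.

\begin{lemma}[Reflection]\label{lem:reflection}
Suppose that $(M,Z)\models I\Sigma_1$.
Let $w\ge1$ and $\lambda$ be total $Z$-computable functions with $\lambda(x)>x$, and let $\mathcal B$ be a $Z$-computable collection of nonempty marked finite sets.
There is a total $Z'$-computable function $R\ge\lambda$ with the following property.
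If $\mathcal B$ has an $R$-sparse member, then there is a $\lambda$-sparse marked $w$-nest $(G,e)$ all of whose branches belong to $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a marked set with maximum $x$.
A \emph{certificate} for $\sigma$ is a $\lambda$-sparse marked $w$-nest $(G,e)$ with root $x$, marked as in $\sigma$, such that $\sigma\cup\beta\in\mathcal B$ for every branch $\beta$ of $G$.
This relation is $Z$-computable.
If $\sigma\in\mathcal B$, then $(\{x\},\lambda(x))$ is a certificate for $\sigma$.

Define a partial $Z$-computable function $\psi$ as follows. Let $\psi(\sigma,0)=\lambda(x)$.
Given $\psi(\sigma,j)$, search for a marked set obtained by adding to $\sigma$ one element $y\ge\psi(\sigma,j)$, together with a certificate for it.
Let $\psi(\sigma,j+1)$ be the end of the first certificate found.
If $\psi(\sigma,w(x))$ is defined, then $\sigma$ has a certificate: place the $w(x)$ nests found under the root $x$, and use the last end.
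The result is $\lambda$-sparse, because the first nest begins at or after $\lambda(x)$ and each later one begins at or after the end of its predecessor.

Let $R(x)$ be the largest of the defined values $\psi(\sigma,j)$ with $\max\sigma=x$ and $j\le w(x)$.
It exists by $I\Sigma_1$, and $R$ is $Z'$-computable.

Suppose that some extension of $\sigma$ by one element $y\ge R(x)$ has a certificate.
This certificate is eligible in each of the $w(x)$ searches.
So by $\Sigma_1$-induction on $j$, the value $\psi(\sigma,j)$ is defined for all $j\le w(x)$, and $\sigma$ has a certificate.
By another $\Sigma_1$-induction, downwards on length, every nonempty initial segment of an $R$-sparse member of $\mathcal B$ has a certificate.
A certificate for the initial segment of size one is the required nest.
\end{proof}

Say that an oracle $O$ \emph{settles $v$ by $u$ within $e$} if every computation $\Phi^O_i(i)$, $i\le v$, that halts in at most $e$ steps halts in at most $u$ steps.

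\begin{lemma}\label{lem:branch}
Let $N$ be a nest with end $e$, and let $C$ be a set of nodes such that each $v\in C$ has at least $v+3$ children. Let an oracle $O$ be given below $e$.
Then $N$ has a branch $\beta$ such that whenever $v\in\beta\cap C$ and $u$ is the child of $v$ on $\beta$,
\begin{enumerate}
\item[(i)] $u$ is not the first child of $v$;
\item[(ii)] $O$ settles $v$ by $u$ within $\max\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the branch from the root down.
At $v\in C$, the computations $\Phi_i^O(i)$ with $i\le v$ have at most $v+1$ halting times below $e$.
The intervals $[u,u^+)$ of the children of $v$ are disjoint. So some child $u$ other than the first has none of these times in its interval.
Choose this child. Then $\max\beta<u^+$, which gives (ii).
\end{proof}

Now let $(M,Z)\models I\Sigma_2$, and fix a $Z$-computable instance of $\MTT^2$ or $\CSL^1$.
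The $Z$-computable sets form a model of $\RCA+I\Sigma^0_2$. So Theorem \ref{thm:key} provides total $Z$-computable functions $W$, $w$ and $\lambda$.

\begin{definition}\label{def:condition}
A \emph{condition of length $e$} is a pair $(H,Y)$, where $H$ is a partial solution of length $e$ and $Y\subseteq[0,e)$, such that for all consecutive $y<y'$ in $Y$,
\begin{enumerate}
\item[(i)] $H$ has a level in $[y,y')$;
\item[(ii)] $Z\oplus H$ settles $y$ by $y'$ within $e$.
\end{enumerate}
A nest $N$ with end $e$ is \emph{served} if there is a condition $(H,Y)$ of length $e$ such that $Y$ contains all leaves of some wide subnest of $N$.
\end{definition}

The restriction of a condition to a smaller length is a condition.
The finite set of conditions of length $e$ can be computed from $Z$, so being served is a $Z$-computable property.
The next two lemmata handle the first and the second jump.

\begin{lemma}\label{lem:first-jump}
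There is a total $Z'$-computable function $R_1$, with $R_1(x)>x$, such that every $R_1$-sparse $W$-nest $(N,e)$ is served.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the marked sets $\sigma$ that code a $W$-nest such that $(N_\sigma,\max\sigma)$ is not served.
Let $R_1$ be given by Lemma \ref{lem:reflection} for $w$, $\lambda$ and $\mathcal B$.
If the conclusion fails, there is a $\lambda$-sparse marked $w$-nest $(G,e)$ all of whose branches lie in $\mathcal B$.
Take $G^*$, $C$ and $H$ from Theorem \ref{thm:key}.
Apply Lemma \ref{lem:branch} to $G^*$, $C$ and $Z\oplus H$ to obtain a branch $\beta$. Put $Y=\beta\cap C$.

Let $y<y'$ be consecutive in $Y$, and let $u\le y'$ be the child of $y$ on $\beta$.
As $u$ is not the first child of $y$ in $G^*$, some leaf $v$ of $G^*$ satisfies $y<v<v^+\le u$.
So $H$ has a level in $[y,y')$.
Also $Z\oplus H$ settles $y$ by $y'$ within $\max\beta$.
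Hence $(H\uh\max\beta,Y)$ is a condition.
By Theorem \ref{thm:key}(iii), it witnesses that $(N_\beta,\max\beta)$ is served. This contradicts $\beta\in\mathcal B$.
\end{proof}

Call a finite set $\{z_0<\cdots<z_n\}$ \emph{good} if there is a condition $(H,Y)$ of length $e=z_n$ such that for all $i<n$,
\begin{equation}\label{eq:good}
\begin{gathered}
Y\cap[z_i,z_{i+1})\ne\emptyset,\ \text{ and}\\
Z'\oplus H\oplus Y\text{ settles $z_i$ by $z_{i+1}$ within $e$}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:second-jump}
There is a total $Z''$-computable function $R_2$, with $R_2(x)>x$, such that every nonempty $R_2$-sparse finite set is good.
\end{lemma}

\begin{proof}
Goodness is $Z'$-computable, and $(M,Z')\models I\Sigma_1$ by Fact \ref{fac:jump}.
Apply Lemma \ref{lem:reflection} relative to $Z'$, with the functions $W$ and $R_1$, to the collection of nonempty sets that are not good. Marks are ignored. This gives $R_2$.

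If the conclusion fails, there is an $R_1$-sparse $W$-nest $(N,e)$ with no good branch.
By Lemma \ref{lem:first-jump}, there are a condition $(H,Y)$ of length $e$ and a wide subnest $N'$ of $N$ with all its leaves in $Y$.
Apply Lemma \ref{lem:branch} to $N'$, the set of all its internal nodes, and $Z'\oplus H\oplus Y$.
We obtain a branch $\beta=\{z_0<\cdots<z_n\}$.
Since $z_{i+1}$ is not the first child of $z_i$ in $N'$, some leaf of $N'$ lies between them.
So the restriction of $(H,Y)$ to length $z_n$ shows that $\beta$ is good, a contradiction.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\Gamma$ be $B\Sigma_{n+2}$ or $I\Sigma_{n+2}$ with $n\ge1$, and let $(M,Z)\models\Gamma$ be countable.
Every $Z$-computable instance of $\MTT^2$ or $\CSL^1$ has a solution $H$ such that $(M,Z\oplus H)\models\Gamma$.
\end{proposition}

\begin{proof}
Let $\Gamma^-$ be $B\Sigma_n$ or $I\Sigma_n$ respectively, so that $(M,Z'')\models\Gamma^-$.
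As $\Gamma$ implies $I\Sigma_2$, Lemma \ref{lem:second-jump} is available.
Let $D$ be the set of last entries of finite sequences $z_0<\cdots<z_m$ with $z_0=0$ and $z_{i+1}=R_2(z_i)$.
Such a sequence is coded by a subset of $[0,z_m]$, so $D$ is $Z''$-computable.
It has no largest element, and is therefore unbounded by $\Delta_1(Z'')$-induction.
Write $D=\{z_0<z_1<\cdots\}$, where the indices may range over a proper cut of $M$.

Let $\mathcal Q$ be the set of conditions $(H,Y)$, of any length $e$, that satisfy \eqref{eq:good} whenever $z_{i+1}\le e$.
It is $Z''$-computable and closed under restriction.
By Lemma \ref{lem:second-jump} it has a member of length $z$ for every $z\in D$.
The $m$-th entry of a condition can be written with a number of bits that is a total $Z$-computable function of $m$. So $\mathcal Q$ can be coded as a $Z''$-computable binary tree.
By Fact \ref{fac:wkl} it has a path $(H,Y)$ such that
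\[
(M,P)\models\Gamma^-,\qquad\text{where }P=Z''\oplus H\oplus Y.
\]

By \eqref{eq:good}, the set $Y$ is unbounded.
If $i\le y<y'$ with $y,y'$ consecutive in $Y$, then $\Phi_i^{Z\oplus H}(i)$ halts if and only if it halts in at most $y'$ steps.
By the normal form theorem, which holds under $B\Sigma_1+\exp$, every $\Sigma_1(Z\oplus H)$ relation is thus $\Delta_1(Z\oplus H\oplus Y)$.
Hence every $\Sigma_2(Z\oplus H)$ relation is $\Sigma_1(Z'\oplus H\oplus Y)$.
In the same way, using $D$ and \eqref{eq:good}, every $\Sigma_1(Z'\oplus H\oplus Y)$ relation is $\Delta_1(P)$.
It follows that every $\Sigma_{n+2}(Z\oplus H)$ relation is $\Sigma_n(P)$. Therefore $(M,Z\oplus H)\models\Gamma$.

Finally, $H$ has unboundedly many levels by Definition \ref{def:condition}(i), and by $I\Sigma_1$ they are indexed by all of $M$.
Any two configurations of $H$ belong to a common initial segment of $H$, which is a partial solution. So they have the same color, and $H$ is a solution.
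\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conservation}]
Let $\varphi$ be arithmetical and suppose that $\RCA+\Gamma\nvdash\forall X\varphi(X)$.
Choose a countable $(M,Z_0)\models\Gamma+\neg\varphi(Z_0)$.
Using Proposition \ref{prop:extension} and Fact \ref{fac:wkl}, define $Z_{j+1}=Z_j\oplus H_j$ for standard $j$ so that $(M,Z_{j+1})\models\Gamma$.
Here $H_j$ solves a chosen $Z_j$-computable instance of $\MTT^2$, $\CSL^1$ or weak K\"onig's lemma.
As $M$ is countable, we can arrange that every instance computable from some $Z_j$ is eventually chosen.
The sets computable from some $Z_j$ then form a model of $\WKL+\MTT^2+\CSL^1+\Gamma$ with first-order universe $M$.
In this model $\varphi(Z_0)$ fails.
\end{proof}

\begin{corollary}\label{cor:first-order}
Over $\RCA$, each of $\TT^2$, $\MTT^2$ and $\CSL^1$ has the same $\Pi^1_1$-consequences as $B\Sigma^0_3$.
In particular, the first-order part of each is $B\Sigma_3$.
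\end{corollary}

\begin{proof}
Colorings that depend only on levels show that each principle implies $\RT^2$, and hence $B\Sigma^0_3$ by \cite{Hirst}.
For the upper bound it remains to recall why $\MTT^2$ implies $\TT^2$.
Given a coloring of comparable pairs in $2^{<\N}$, give each strong subtree of height two the color of the pair formed by its root and its left leaf.
Identify a homogeneous strong subtree with $2^{<\N}$ in the natural way.
Its subset $\{00,01\}^{<\N}$ is then a solution for $\TT^2$.
\end{proof}

Let $\CSL^m$ be the Carlson--Simpson lemma for colorings of $m$-variable words, as in \cite{LHP}. It implies $\RT^{m+1}$ over $\RCA$ \cite{LP, LHP}.

\begin{corollary}\label{cor:all-n}
For every standard $n\ge1$, the principles $\RT^n$, $\TT^n$ and $\CSL^{n-1}$ prove the same $\Pi^1_1$-sentences over $\RCA$.
\end{corollary}

\begin{proof}
For $n=1$, all three imply $B\Sigma^0_2$ \cite{Hirst} and are $\Pi^1_1$-conservative over it \cite{Pat26}.
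For $n=2$, use Corollary \ref{cor:first-order} and the implications in its proof.
For $n\ge3$, all three are equivalent to $\ACA$ \cite{Sim, CHM, LP}.
\end{proof}

By the theorem of Friedman and Paris, $B\Sigma_3$ is $\Pi_4$-conservative over $I\Sigma_2$, while $I\Sigma_3$ proves the consistency of $I\Sigma_2$ (see \cite{HP}).
We obtain the counterpart for pairs of the theorem of \cite{CWY}.

\begin{corollary}\label{cor:ISigma2}
$\WKL+\MTT^2+\CSL^1$ is $\Pi_4$-conservative over $I\Sigma_2$.
It proves neither $I\Sigma_3$ nor the consistency of $I\Sigma_2$.
\end{corollary}

\bigskip

Two questions are left by this work.
\begin{enumerate}
\item The first-order part of $\TT^2_2$ contains $B\Sigma_2$ and, by Corollary \ref{cor:first-order}, is contained in $B\Sigma_3$. Does it have a natural axiomatization?

\vskip.15in

\item Can proofs of $\Pi^1_1$-sentences in $\WKL+\MTT^2+\CSL^1$ be translated into $\RCA+B\Sigma^0_3$ with only a polynomial increase in size?
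\end{enumerate}

\end{document}
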